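\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}

\begin{document}

\title[Elementary proofs for sharp cone extension]{Maximizers and critical points for Fourier extension on the cone: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negro, Oliveira e Silva, Stovall and Tautges showed that maximizing sequences for the nonendpoint scale-invariant $L^p\to L^q$ extension inequalities on the cone are precompact modulo symmetries, and that exponentials are critical points exactly when $p=2$. We give short proofs of both theorems in their full range. For the first, a linear $TT^*$ argument and Cramer's rule replace bilinear restriction theory, frequency localization and the $L^2$ profile decomposition. For the second, one change of variables and an ordinary differential equation replace the Penrose transform and all special functions.
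\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. We identify the cone $\{\zeta=(|\xi|,\xi)\}\subset\R^{1+d}$ with $\R^d$, give it the Lorentz-invariant measure $\d\mu=\d\xi/|\xi|$, and study the extension operator
\[
\E f(z):=\int_{\R^d}e^{iz\cdot\zeta}f(\xi)\d\mu(\xi),\qquad z=(t,x)\in\R^{1+d}.
\]
The inequality
\begin{equation}\label{eq:ext}
\|\E f\|_{L^q(\R^{1+d})}\le \mathbf A_{p,q}\|f\|_{L^p(\d\mu)},\qquad q=q(p):=\tfrac{d+1}{d-1}\,p',
\end{equation}
in which $\mathbf A_{p,q}$ stands for the best constant, is conjectured to hold for $1\le p<2d/(d-1)$. It is trivial for $p=1$, and it is a theorem of Strichartz \cite{St77} for $p=2$. The whole range is known when $d\le4$ \cite{Ba85,Wo01,OW22}.

The purpose of this note is to give simpler proofs of the two main theorems of Negro, Oliveira e Silva, Stovall and Tautges \cite{NOST}. The first of them concerns compactness.

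\begin{theorem}[\cite{NOST}]\label{T:exist}
Suppose that $\E$ is bounded from $L^{p_0}(\d\mu)$ to $L^{q(p_0)}(\R^{1+d})$ for some $1<p_0<2d/(d-1)$. Let $1<p<p_0$ and $q=q(p)$. If $\|f_n\|_p=1$ and $\|\E f_n\|_q\to\mathbf A_{p,q}$, then along a subsequence there are symmetries $S_n$ such that $S_nf_n$ converges in $L^p(\d\mu)$ to a maximizer of \eqref{eq:ext}. In particular, nonzero maximizers exist.
\end{theorem}

\noindent The symmetries are compositions of dilations, Lorentz boosts and spacetime translations; see \S\ref{sec:sym}. The case $p=2$ is due to Quilodr\'an \cite{Qu13} for $d=2$ and to Ramos \cite{Ra12} for $d\geq2$. The proof in \cite{NOST} follows Stovall's scheme for the paraboloid \cite{St20}, as does the recent treatment of the hyperbolic paraboloid \cite{BOS26}. It localizes $f_n$ in frequency by means of the bilinear estimates of Wolff and Tao \cite{Wo01,Ta01} and a Whitney decomposition, and it then invokes the $L^2$ profile decomposition for the wave equation.

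We work instead with the level sets of $\E f_n$. A $TT^*$ argument shows that a significant level set contains many pairs of points which are almost null separated. Linear algebra shows that a set with this property concentrates in a boosted ball. Hence boundedly many dilated and boosted balls carry almost all of $\|\E f_n\|_q$, and a Bessel-type inequality leaves room for only one cluster of them. No estimate for $\E$ is needed beyond the hypothesis of the theorem and the standard interpolation theorems.

The Bessel-type inequality, Lemma~\ref{L:bessel}, and the way it is combined with $q>\max\{p,p'\}$ come from \cite[Lemma 4.3]{St20} and were also used in \cite{NOST}. Those papers apply it to translations only, whereas we prove it for the whole group. The $TT^*$ argument is in the tradition of \cite{To75,St77}. The use of Lorentz spaces to control level sets, and the counting in Lemma~\ref{L:geom}, are inspired by Christ's work on Radon-like transforms \cite{Ch11a,Ch11b}; Lorentz spaces play a similar role in \cite{BOS26}. Stronger estimates of the type of Lemma~\ref{L:det} can be found in \cite{Gr11}.

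The second theorem concerns the functions which Foschi \cite{Fo07} showed to be the maximizers when $p=2$ and $d\in\{2,3\}$.

\begin{definition}
An \emph{$\mathfrak F$-function} is a function $f(\xi)=\exp(a|\xi|+b\cdot\xi+c)$ with $a,c\in\C$, $b\in\C^d$ and $|\Re b|<-\Re a$.
\end{definition}

\noindent A nonzero $f\in L^p(\d\mu)$ with $u:=\E f\in L^q$ is a \emph{critical point} for \eqref{eq:ext} if there is $\lambda_\star\in\R$ such that
\begin{equation}\label{eq:EL}
\Re\int_{\R^{1+d}}|u|^{q-2}\,\overline u\;\E h\d z=\lambda_\star\,\Re\int_{\R^d}|f|^{p-2}\,\overline f\,h\d\mu
\end{equation}
for all $h\in L^p(\d\mu)$ with $\E h\in L^q$. This makes sense whether or not \eqref{eq:ext} holds. These are the definitions of \cite{NOST}, where they are written in terms of the Cauchy datum $g$ given by $\widehat g=f/|\xi|$.

\begin{theorem}[\cite{NOST}]\label{T:crit}
Let $d\ge2$, $1<p<2d/(d-1)$ and $q=q(p)$. An $\mathfrak F$-function is a critical point for \eqref{eq:ext} if and only if $p=2$.
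\end{theorem}

\noindent Criticality for $p=2$ goes back to Gon\c{c}alves--Negro \cite{GN22}, and the analogue for gaussians on the paraboloid is due to Christ--Quilodr\'an \cite{CQ14}. The proof in \cite{NOST} uses the Penrose transform, Gegenbauer polynomials and Bessel integrals, with different arguments for $p<2$ and for $p>2$. We integrate $|u|^{q-2}\overline u$ over null hyperplanes. The result is an elementary function, whose Fourier transform solves a second order differential equation. Criticality requires $e^{-(p-1)\rho}$ to be a solution, and this forces $p=2$. The equation is of confluent hypergeometric type, in keeping with Shimura's study of integrals of this kind \cite{Sh82}, but nothing from that theory is used.

\subsection{Outline}
Theorem~\ref{T:crit} is proved in \S\ref{sec:crit} and Theorem~\ref{T:exist} in \S\ref{sec:exist}. Neither proof depends on the other.

\subsection{Notation}
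We put $N:=d+1$ and $\nu:=(d-1)/2$. The Minkowski form is $Q(t,x):=t^2-|x|^2$, its matrix is $J$, and $e_0:=(1,0,\dots,0)$. The dot product is the euclidean one, $B_R\subset\R^N$ is the ball of radius $R$ about the origin, and $|F|$ is the Lebesgue measure of $F$. The norm $\|\cdot\|_r$ refers to $\mu$ on the cone and to Lebesgue measure on spacetime. Complex powers are principal. Constants implicit in $\lesssim$ may depend on $d,p,p_0,\mathbf A_{p_0,q(p_0)}$. Throughout, $1<p<2d/(d-1)$, and therefore
\begin{equation}\label{eq:q}
q>\tfrac{2d}{d-1},\qquad q>\tilde p:=\max\{p,p'\}.
\end{equation}

\section{Critical points}\label{sec:crit}

In \S\ref{sec:EL} we reduce Theorem~\ref{T:crit} to a single function, and in \S\ref{sec:null} we compute the left-hand side of \eqref{eq:EL} for all $p$ at once. The two implications are read off in \S\ref{sec:not2} and \S\ref{sec:2}.

\subsection{The Euler--Lagrange equation}\label{sec:EL}
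An $\mathfrak F$-function is a constant multiple of $\exp(iz_0\cdot\zeta-y\cdot\zeta)$, with $z_0\in\R^N$ and $y$ a forward timelike vector. A boost and a dilation take $y$ to $e_0$. Criticality is preserved by symmetries and by multiplication by nonzero constants, so it is enough to consider
\[
f_\star(\xi):=e^{-|\xi|},\qquad u:=\E f_\star .
\]
Integrating the formula for the Poisson kernel with respect to its parameter gives $\int e^{-a|\xi|+ix\cdot\xi}\d\mu=c_d(a^2+|x|^2)^{-\nu}$ for $a>0$, where $c_d>0$. By analytic continuation to $\Re a>0$,
\begin{equation}\label{eq:u}
u(t,x)=c_d\big((1-it)^2+|x|^2\big)^{-\nu}.
\end{equation}

\subsection{The effect of null coordinates}\label{sec:null}
Define
\[
\beta:=\tfrac12\nu(q-2),\qquad W(s):=(1+is)^{-\beta}(1-is)^{\nu-\beta}\quad(s\in\R).
\]
By \eqref{eq:q} we have $\beta>\frac12$.

\begin{lemma}[Integration over null hyperplanes]\label{L:radon}
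We have $u\in L^q$. There is $\kappa\in\C$ such that, for all $\omega\in\mathbb S^{d-1}$ and all Schwartz functions $\varphi$ on $\R$,
\[
\int_{\R^{N}}|u|^{q-2}\,\overline u\;\varphi(t+x\cdot\omega)\d t\d x=\kappa\int_\R W\varphi\d s .
\]
The integral of the absolute value of the left integrand is $\lesssim\int|W\varphi|\d s$.
\end{lemma}

\begin{proof}
Let $x^\perp$ be the component of $x$ orthogonal to $\omega$. Introduce coordinates $(s,r,y)\in\R\times\R\times\omega^\perp$ by
\[
t+x\cdot\omega=s,\qquad t-x\cdot\omega=r+s|y|^2,\qquad x^\perp=\sqrt{1+s^2}\,y .
\]
Then $\d t\d x=\frac12(1+s^2)^\nu\d s\d r\d y$, and
\begin{align*}
(1-it)^2+|x|^2&=(1-is)(1-ir-is|y|^2)+(1+s^2)|y|^2\\
&=(1-is)(1+|y|^2-ir).
\end{align*}
Both factors have positive real part, so the variables separate in \eqref{eq:u}:
\[
u=(1-is)^{-\nu}u_0(r,y),\qquad u_0(r,y):=c_d(1+|y|^2-ir)^{-\nu}.
\]
Consequently,
\begin{align*}
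|u|^{q-2}\,\overline u\d t\d x&=\tfrac12W(s)\,|u_0|^{q-2}\,\overline{u_0}\d s\d r\d y,\\
|u|^q\d t\d x&=\tfrac12(1+s^2)^{-\beta}|u_0|^q\d s\d r\d y .
\end{align*}
If $m>\frac{d+1}{d-1}$, that is, if $\nu m-1>\nu$, then rescaling $r$ gives
\[
\int|u_0|^m\d r\d y=C_{m,d}\int_{\R^{d-1}}(1+|y|^2)^{1-\nu m}\d y<\infty.
\]
By \eqref{eq:q}, this covers $m=q-1$ and $m=q$. Since $\beta>\frac12$, the lemma follows, with $\kappa=\frac12\int|u_0|^{q-2}\overline{u_0}\d r\d y$.
\end{proof}

Every $h\in C_c^\infty(\R^d\setminus\{0\})$ is admissible in \eqref{eq:EL}. Indeed, we can write $h(\xi)=\widehat\Psi(|\xi|,\xi)f_\star(\xi)$ for a Schwartz function $\Psi$ on $\R^N$, and then $\E h=\Psi*u\in L^q$. In polar coordinates,
\[
\E h(t,x)=\int_{\mathbb S^{d-1}}\varphi_\omega(t+x\cdot\omega)\d\omega,\qquad
\varphi_\omega(s):=\int_0^\infty e^{is\rho}h(\rho\omega)\rho^{d-2}\d\rho,
\]
and the $\varphi_\omega$ are bounded in the Schwartz class. Lemma~\ref{L:radon} and Fubini's theorem give
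\begin{equation}\label{eq:LHS}
\int_{\R^N}|u|^{q-2}\,\overline u\;\E h\d z=\int_{\mathbb S^{d-1}}\big\langle K,\rho^{d-2}h(\rho\omega)\big\rangle_\rho\d\omega,
\end{equation}
where $K(\rho):=\kappa\int W(s)e^{is\rho}\d s$ is a tempered distribution on $\R$. Differentiating $W$, we find
\[
\big((1+s^2)W\big)'=\big((\nu+2-2\beta)s-i\nu\big)W .
\]
Our Fourier transform turns $s$ into $-i\partial_\rho$ and $\partial_s$ into $-i\rho$. Hence
\begin{equation}\label{eq:ODE}
\rho\,(K-K'')=(\nu+2-2\beta)K'+\nu K .
\end{equation}

\subsection{Criticality forces $p=2$}\label{sec:not2}
Suppose that $f_\star$ satisfies \eqref{eq:EL}. The choice $h=f_\star$ shows that $\lambda_\star>0$. Now test with $h$ and with $ih$, for radial $h\in C_c^\infty(\R^d\setminus\{0\})$. By \eqref{eq:LHS}, we get $K=\lambda_\star e^{-(p-1)\rho}$ on $(0,\infty)$. Equation \eqref{eq:ODE} becomes
\[
\rho\,\big(1-(p-1)^2\big)=\nu-(\nu+2-2\beta)(p-1)\qquad\text{for all }\rho>0 .
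\]
The right-hand side is constant, so $(p-1)^2=1$. Thus $p=2$.

\subsection{The Strichartz case}\label{sec:2}
If $p=2$, then $\beta=1$, and \eqref{eq:ODE} says that $Y:=K+K'$ solves $\rho(Y-Y')=\nu Y$. Thus $Y=C\rho^{-\nu}e^\rho$ on $(0,\infty)$, and $C=0$ because $Y$ is tempered. It follows that $K=\lambda_\star e^{-\rho}$ on $(0,\infty)$ for some $\lambda_\star\in\C$. By \eqref{eq:LHS},
\[
\int_{\R^N}|u|^{q-2}\,\overline u\;\E h\d z=\lambda_\star\int_{\R^d}f_\star h\d\mu
\]
for $h\in C_c^\infty(\R^d\setminus\{0\})$. Since \eqref{eq:ext} holds for $p=2$ \cite{St77}, this identity extends by density to all $h\in L^2(\d\mu)$. Taking $h=f_\star$ shows that $\lambda_\star$ is real, and \eqref{eq:EL} follows. Theorem~\ref{T:crit} is proved.

\section{Existence of maximizers}\label{sec:exist}

We now assume the hypotheses of Theorem~\ref{T:exist}, and begin with two consequences of interpolation.

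The Marcinkiewicz theorem \cite[Theorem 5.3.2]{BL76} states that a linear operator which is bounded $L^{r_i}\to L^{s_i}$ for $i=0,1$, with $r_0\ne r_1$ and $s_0\ne s_1$, maps $L^r$ boundedly into the Lorentz space $L^{s,r}$ for each strictly intermediate pair $(r,s)$. Applied to $(1,\infty)$ and $(p_0,q(p_0))$, it gives $\E:L^p\to L^{q,p}$, that is,
\begin{equation}\label{eq:lorentz}
\sum_{k\in\Z}\big(2^{kq}|F_k|\big)^{p/q}\lesssim\|f\|_p^p,\qquad F_k:=\{2^k\le|\E f|<2^{k+1}\}.
\end{equation}
As $p<q$, this also shows that $\mathbf A_{p,q}<\infty$.

For $v\in L^1\cap L^2(\R^N)$, the adjoint $\E^*v$ is the restriction to the cone of $\widehat v(\zeta)=\int e^{-iz\cdot\zeta}v(z)\d z$. Let $p_1:=1$ if $p\le2$ and $p_1:=p_0$ if $p>2$, and let $q_1:=q(p_1)>2$. Then $\frac1p=\frac\theta2+\frac{1-\theta}{p_1}$ for some $\theta\in(0,1]$. By H\"older's inequality and the boundedness of $\E^*:L^{q_1'}\to L^{p_1'}$,
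\begin{equation}\label{eq:holder}
\|\one_E\,\E^*v\|_{p'}\lesssim\|\one_E\,\E^*v\|_2^\theta\,\|v\|_{q_1'}^{1-\theta}\qquad\text{for all measurable }E\subset\R^d .
\end{equation}

\subsection{Symmetries}\label{sec:sym}
Dilations, boosts and translations generate the group $G$ of maps
\[
gz=\lambda\Lambda z+z_0,\qquad\lambda>0,\quad\Lambda\in SO^+(1,d),\quad z_0\in\R^N.
\]
It acts isometrically on $L^q(\R^N)$ and on $L^p(\d\mu)$ by
\[
T_gu(z):=\lambda^{N/q}u(gz),\qquad S_gf(\lambda\Lambda^{\mathsf T}\zeta):=\lambda^{-2\nu/p}e^{iz_0\cdot\zeta}f(\zeta).
\]
We have $\E S_g=T_g\E$, $T_{gh}=T_hT_g$ and $S_{gh}=S_hS_g$. The $S_g$ are the symmetries in Theorem~\ref{T:exist}. Each $S_g$ is a constant multiple of an isometry of $L^r(\d\mu)$, for every $1\le r\le\infty$. We write $U_g$ for the positive multiple which is unitary on $L^2(\d\mu)$, and we write $g_n\to\infty$ if $g_n$ eventually leaves every compact subset of $G$.

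\begin{lemma}[Orthogonality]\label{L:orth}
If $g_n\to\infty$, then $\langle U_{g_n}a,b\rangle\to0$ for all $a,b\in L^2(\d\mu)$.
\end{lemma}

\begin{proof}
We may assume that $a,b\in C_c(\R^d\setminus\{0\})$, and we may pass to subsequences. With $g_nz=\lambda_n\Lambda_nz+z_n$,
\[
\langle U_{g_n}a,b\rangle=\lambda_n^\nu\int e^{iz_n\cdot\zeta}a(\zeta)\,\overline{b(\lambda_n\Lambda_n^{\mathsf T}\zeta)}\d\mu .
\]
This is $O(\min\{\lambda_n^\nu,\lambda_n^{-\nu}\})$, so we may assume that $\lambda_n$ converges in $(0,\infty)$.

If $\Lambda_n\to\infty$, then $\gamma_n:=e_0\cdot\Lambda_ne_0\to\infty$, and we may assume that $\gamma_n^{-1}\Lambda_ne_0\to(1,\omega)$ with $|\omega|=1$. The first coordinate of $\Lambda_n^{\mathsf T}\zeta$ is $\gamma_n(|\xi|+\xi\cdot\omega+o(1))$. It tends to infinity for almost every $\xi$, and dominated convergence applies.

Otherwise, we may assume that $\Lambda_n$ converges, so that $|z_n|\to\infty$. Then $\langle U_{g_n}a,b\rangle=\E h(z_n)+o(1)$ for a fixed $h\in C_c(\R^d\setminus\{0\})$. The function $\E h$ is uniformly continuous and lies in $L^q$, so it vanishes at infinity.
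\end{proof}

\subsection{Spatial localization}
The aim of this subsection is Proposition~\ref{P:cover}. The next lemma is the only place where we compute an oscillatory integral.

\begin{lemma}[Many almost null pairs]\label{L:pairs}
For each $\eta\in(0,1]$ there are $R_0,\delta>0$ with the following property. If $\|f\|_p\le1$, and $|\E f|\ge1$ on a set $F$ with $|F|=\eta$, then
\begin{equation}\label{eq:pairs}
\big|\{(z,w)\in F\times F:\ |Q(z-w)|\le R_0\}\big|\ge\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=\one_F\,\E f/|\E f|$. By \eqref{eq:holder},
\begin{equation}\label{eq:lower}
\eta\le\int\E f\;\overline v\d z\le\|\E^*v\|_{p'}\lesssim\|\E^*v\|_2^\theta .
\end{equation}
To bound $\|\E^*v\|_2$, we write $\boldsymbol\delta(Q)$ as a superposition of the functions $e^{isQ}$. Let
\[
I(s):=\int_{\R^N}e^{isQ(\zeta)}|\widehat v(\zeta)|^2\d\zeta ,
\]
where $\zeta=(\tau,\xi)$ now ranges over all of $\R^N$. Plancherel's theorem gives $|I(s)|\lesssim1$. For $s\neq0$, the formula for the Fourier transform of an imaginary gaussian gives
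\[
I(s)=c(s)\,|s|^{-N/2}\iint e^{-iQ(z-w)/4s}\,v(z)\overline{v(w)}\d z\d w,
\]
with $c(s)=\pi^{N/2}e^{i\pi(1-d)\operatorname{sgn}(s)/4}$. Since $N\ge3$, the function $I$ is integrable.

Consider the positive approximate identity $\psi_\sigma(y):=\frac1{2\pi}\int e^{isy-\sigma s^2}\d s$, $\sigma\downarrow0$. As $\widehat v$ is continuous, for each $\xi\ne0$ we have
\[
\liminf_{\sigma\downarrow0}\int_\R|\widehat v(\tau,\xi)|^2\,\psi_\sigma(\tau^2-|\xi|^2)\d\tau\ge\frac{|\widehat v(|\xi|,\xi)|^2}{2|\xi|}.
\]
By Fatou's lemma and Fubini's theorem,
\[
\tfrac12\|\E^*v\|_2^2\le\lim_{\sigma\downarrow0}\frac1{2\pi}\int_\R I(s)e^{-\sigma s^2}\d s=\frac1{2\pi}\int_\R I(s)\d s .
\]
Split the last integral at $|s|=\eps$ and use \eqref{eq:lower}. This gives
\[
\eta^{2/\theta}\lesssim\eps+\iint_{F\times F}\big|k_\eps(Q(z-w))\big|\d z\d w,\quad
k_\eps(y):=\int_{|s|>\eps}c(s)|s|^{-N/2}e^{-iy/4s}\d s .
\]
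After the substitution $s\mapsto1/s$, the function $k_\eps$ is the Fourier transform of an integrable function. It is therefore bounded and vanishes at infinity. Take $\eps$ to be a small multiple of $\eta^{2/\theta}$, and then choose $R_0$ so that $|k_\eps(y)|\le\eps$ for $|y|>R_0$. The measure in \eqref{eq:pairs} is then $\gtrsim\eta^{2/\theta}/\|k_\eps\|_\infty$.
\end{proof}

The next two lemmas are purely geometric.

\begin{lemma}[Many large determinants]\label{L:det}
Let $H\subset\R^N$ with $0<|H|<\infty$, and let $c:=2^{-N-1}/(N+1)$. Then
\[
\big|\{(y_1,\dots,y_N)\in H^N:\ |\det(y_1,\dots,y_N)|\ge c|H|\}\big|\ge c|H|^N .
\]
\end{lemma}

\begin{proof}
Choose $y_0,\dots,y_N$ independently and uniformly from $H$. Almost surely, any $N$ of them form a basis. Discard one of them so that the determinant of the others is as large as possible in absolute value. By Cramer's rule, the discarded vector is a combination of the others with coefficients in $[-1,1]$. By symmetry, therefore, $y_0$ lies in $\Pi:=\sum_{i=1}^N[-1,1]y_i$ with probability at least $1/(N+1)$.

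In other words, the random variable $X:=|H\cap\Pi|/|H|\in[0,1]$ has mean at least $1/(N+1)$. Hence $X\ge1/(2N+2)$ with probability at least $1/(2N+2)$. It remains to note that $X\le2^N|\det(y_1,\dots,y_N)|/|H|$.
\end{proof}

\begin{lemma}[One boosted ball]\label{L:geom}
Given $R_0,\delta>0$, there is $R\ge2$ with the following property. If $|F|\le1$ and \eqref{eq:pairs} holds, then $|F\cap(w_0+LB_R)|\ge1/R$ for some boost $L$ and some $w_0\in\R^N$.
\end{lemma}

\begin{proof}
In this proof, implicit constants depend on $d$, $R_0$ and $\delta$. Let
\[
F_w:=\{z\in F:|Q(z-w)|\le R_0\}.
\]
By \eqref{eq:pairs}, the points $w\in F$ with $|F_w|\ge\delta/2$ form a set of measure at least $\delta/2$. Let $\mathcal N$ be the set of $(z_0,\dots,z_N)\in F^{N+1}$ with
\[
|\det(z_1-z_0,\dots,z_N-z_0)|\ge c\,\delta/2 .
\]
Fubini's theorem and Lemma~\ref{L:det}, applied to the sets $F_w-z_0$, give
\[
\int_{\mathcal N}|F_{z_0}\cap\dots\cap F_{z_N}|\d z_0\cdots\d z_N=\int_F|\mathcal N\cap F_w^{N+1}|\d w\ge c\,(\delta/2)^{N+2}.
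\]
Since $|\mathcal N|\le1$, we can fix a tuple in $\mathcal N$ for which $H:=F_{z_0}\cap\dots\cap F_{z_N}$ has measure $|H|\gtrsim1$.

For $1\le i\le N$, the function $w\mapsto Q(w-z_0)-Q(w-z_i)$ is affine, has gradient $2J(z_i-z_0)$, and is bounded by $2R_0$ in absolute value on $H$. These gradients have determinant $\gtrsim1$ in absolute value. So there are $w_0\in\R^N$ and an invertible matrix $M$ such that
\[
H\subset w_0+M[-1,1]^N,\qquad|\det M|\lesssim1 .
\]

The quadratic polynomial $y\mapsto Q(w_0-z_0+My)$ is thus bounded by $R_0$ in absolute value on a subset of $[-1,1]^N$ of measure $|H|/|\det M|\gtrsim1$. This forces its coefficients to be $\lesssim1$. If not, we could normalize a sequence of counterexamples and pass to a limit, obtaining a nonzero polynomial that vanishes on a set of positive measure. In particular, $\|M^{\mathsf T}JM\|\lesssim1$.

The symmetric matrix $M^{\mathsf T}JM$ has the same signature as $J$. By the spectral theorem, it equals $C^{\mathsf T}JC$ for an invertible $C$ with $\|C\|=\|M^{\mathsf T}JM\|^{1/2}\lesssim1$. Then $\Lambda:=MC^{-1}$ preserves $Q$. Choose a boost $L$ with $Le_0=\pm\Lambda e_0$. The matrix $L^{-1}\Lambda$ preserves $Q$ and the time axis, so it is orthogonal. Hence $H\subset w_0+\Lambda B_R=w_0+LB_R$ for some $R\lesssim1$. Since $H\subset F$ and $|H|\gtrsim1$, the lemma follows after enlarging $R$.
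\end{proof}

For $u\in L^q$, $g\in G$ and $R>0$, define
\[
\Omega(u;g,R):=g\big(\{z\in B_R:\ |T_gu(z)|\le R\}\big).
\]

\begin{proposition}[Boundedly many balls]\label{P:cover}
For each $\eps>0$ there is $R$ with the following property. If $\|f\|_p\le1$ and $u=\E f$, then there are $g^1,\dots,g^m\in G$, with $m\le R\mathbf A_{p,q}^q$, such that
\[
\int_{\R^N\setminus\bigcup_j\Omega(u;g^j,R)}|u|^q\d z\le\eps .
\]
\end{proposition}

\begin{proof}
Given $\eta\in(0,1]$, take $R_0,\delta$ from Lemma~\ref{L:pairs} and then $R$ from Lemma~\ref{L:geom}. Select $g^1,g^2,\dots$ for as long as possible, subject to the rule that $|u|^q$ has integral at least $1/R$ over the part of $\Omega(u;g^j,R)$ not covered at earlier steps. The process stops after at most $R\mathbf A_{p,q}^q$ steps. Let $V$ be the set left uncovered. With $F_k$ as in \eqref{eq:lorentz}, we claim that
\begin{equation}\label{eq:claim}
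2^{kq}|V\cap F_k|<\eta\qquad\text{for all }k\in\Z .
\end{equation}

Suppose that this fails for some $k$, and let $g_0$ be the dilation with $\lambda^{N/q}=2^{-k}$. Then $g_0^{-1}(V\cap F_k)$ contains a set $F$ of measure $\eta$. On $F$, the function $T_{g_0}u=\E S_{g_0}f$ has modulus in $[1,2)$. Lemmas~\ref{L:pairs} and~\ref{L:geom} provide $g_1z=Lz+w_0$ with $|F\cap g_1B_R|\ge1/R$. The set $g_0(F\cap g_1B_R)$ is contained in $V\cap\Omega(u;g_0g_1,R)$, and the integral of $|u|^q$ over it is at least $1/R$. So the process could have been continued, which is a contradiction.

By \eqref{eq:claim} and \eqref{eq:lorentz},
\[
\int_V|u|^q\d z\le2^q\sum_k2^{kq}|V\cap F_k|\le2^q\eta^{1-p/q}\sum_k\big(2^{kq}|F_k|\big)^{p/q}\lesssim\eta^{1-p/q}.
\]
Since $p<q$, it suffices to take $\eta$ small.
\end{proof}

\subsection{Weak limits}
Two facts about weakly convergent sequences remain to be established.

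\begin{lemma}[Local compactness]\label{L:compact}
If $f_n\rightharpoonup\phi$ in $L^p(\d\mu)$, then $\E f_n\to\E\phi$ in $L^2(B_R)$ for every $R$.
\end{lemma}

\begin{proof}
We may assume that $\phi=0$ and $\|f_n\|_p\le1$. Let $E:=\{|\xi|>\rho\}$, and let $v$ be supported in $B_R$ with $\|v\|_2=1$. By Cauchy--Schwarz in $t$ and Plancherel in $x$, we have $\int|\widehat v(|\xi|,\xi)|^2\d\xi\lesssim R$. Hence $\|\one_E\,\E^*v\|_2^2\lesssim R/\rho$. By \eqref{eq:holder} and duality,
\[
\|\E(\one_Ef_n)\|_{L^2(B_R)}\le C_R\,\rho^{-\theta/2}.
\]
The complement $E^c$ has finite $\mu$-measure, so $\E(\one_{E^c}f_n)\to0$ pointwise and boundedly. Let $n\to\infty$ and then $\rho\to\infty$.
\end{proof}

\begin{lemma}[Bessel-type inequality]\label{L:bessel}
Let $\|f_n\|_p\le1$. Suppose that $S_{g_n^j}f_n\rightharpoonup\phi^j$ in $L^p(\d\mu)$ for $1\le j\le m$, and that $(g_n^j)^{-1}g_n^k\to\infty$ whenever $j\ne k$. Then
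\[
\sum_{j=1}^m\|\phi^j\|_p^{\tilde p}\le1 .
\]
\end{lemma}

\begin{proof}
Fix finitely many disjoint sets of finite positive $\mu$-measure. Let $P$ replace a function by its average on each of these sets, and by zero elsewhere. Then $P$ is a contraction on every $L^r(\d\mu)$, and it is an orthogonal projection of finite rank on $L^2(\d\mu)$. The same is true of
\[
P_n^j:=S_{g_n^j}^{-1}PS_{g_n^j}=U_{g_n^j}^{-1}PU_{g_n^j}.
\]
For $j\ne k$, Lemma~\ref{L:orth} and the finite rank of $P$ give
\[
\|P_n^kP_n^j\|_{2\to2}=\|PU_{(g_n^j)^{-1}g_n^k}P\|_{2\to2}\to0 .
\]
The self-adjoint operator $\Sigma_n:=\sum_jP_n^j$ therefore satisfies $\|\Sigma_n^2-\Sigma_n\|_{2\to2}\to0$, whence $\|\Sigma_n\|_{2\to2}\le1+o(1)$.

Since $\sum_j\|P_n^jf\|_2^2=\langle\Sigma_nf,f\rangle$, the map $f\mapsto(P_n^jf)_j$ has norm at most $1+o(1)$ from $L^2$ to $\ell^2(L^2)$. It has norm at most $1$ from $L^r$ to $\ell^\infty(L^r)$ for $r=1$ and $r=\infty$. By the Riesz--Thorin theorem for mixed norms \cite{BP61}, its norm from $L^r$ to $\ell^s(L^r)$ is a log-convex function of $(1/r,1/s)$. Its norm from $L^p$ to $\ell^{\tilde p}(L^p)$ is thus at most $1+o(1)$. Because $P$ has finite rank,
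\[
\|P_n^jf_n\|_p=\|PS_{g_n^j}f_n\|_p\to\|P\phi^j\|_p .
\]
We obtain $\sum_j\|P\phi^j\|_p^{\tilde p}\le1$. Finally, simple functions are dense, so $P$ can be chosen to make every $\|P\phi^j-\phi^j\|_p$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Let $u_n:=\E f_n$. Apply Proposition~\ref{P:cover} to each $f_n$ with $\eps=1/\ell$, for $\ell=1,2,\dots$. For each $\ell$, add copies of the identity so that the number of group elements does not depend on $n$. This produces countably many sequences $(g_n^j)_n$, $j\in\N$.

By a diagonal argument, we may pass to a subsequence along which each $S_{g_n^j}f_n$ converges weakly to some $\phi^j$, and each $(g_n^j)^{-1}g_n^k$ either converges in $G$ or tends to infinity. Write $j\sim k$ in the case of convergence. This is an equivalence relation; let $\mathcal J$ contain one index from each class.

If $j\sim k$, then for each $R$ there is $R'$ such that
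\[
\Omega(u_n;g_n^k,R)\subset\Omega(u_n;g_n^j,R')\qquad\text{for all }n.
\]
So for each $\ell$ there are a finite set $\mathcal J_\ell\subset\mathcal J$ and a radius $R'$, both independent of $n$, such that
\[
\|u_n\|_q^q\le\frac1\ell+\sum_{j\in\mathcal J_\ell}\int_{B_{R'}}\min\big\{|\E S_{g_n^j}f_n|,R'\big\}^q\d z .
\]
The function $y\mapsto\min\{|y|,R'\}^q$ is Lipschitz. By Lemma~\ref{L:compact}, the $j$th integral therefore converges to a limit which is at most $\|\E\phi^j\|_q^q$. Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
\[
\mathbf A_{p,q}^q\le\sum_{j\in\mathcal J}\|\E\phi^j\|_q^q\le\mathbf A_{p,q}^q\sum_{j\in\mathcal J}\|\phi^j\|_p^q .
\]
Together with Lemma~\ref{L:bessel}, this gives
\[
\sum_{j\in\mathcal J}\|\phi^j\|_p^{\tilde p}\le1\le\sum_{j\in\mathcal J}\|\phi^j\|_p^{q}.
\]
Since $q>\tilde p$ by \eqref{eq:q}, we must have $\|\phi^j\|_p=1$ for some $j$. The unit vectors $S_{g_n^j}f_n$ then converge weakly to a unit vector, and so they converge in $L^p(\d\mu)$ by uniform convexity. Their limit satisfies $\|\E\phi^j\|_q=\lim_n\|u_n\|_q=\mathbf A_{p,q}$, and is a maximizer.
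\end{proof}

\end{document}
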